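\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\usepackage{paralist}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\ol{\overline}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\srk{srk}
\DeclareMathOperator\trdeg{trdeg}
\newcommand\grk{\operatorname{rk}^G}

\begin{document}
\title{The Gap Between Real and Complex Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the rank of a real tensor or form can drop when complex decompositions are allowed. We show that a general sum of $t$ real rank one tensors and $s$ complex conjugate pairs, of order $d\geq 3$ and size $n$, has real rank $(1-o(1))(t+ds)$ whenever its complex rank $t+2s$ is $o(n^{d-1})$. The same holds for the Waring rank. Consequently, the largest gap between real and complex rank has the order of the generic rank. For tensors of order three, we prove a general principle of this kind: over any field of characteristic zero, a sparse tensor of size $N$ keeps its rank, up to $\varepsilon N$, under a generic restriction to size $O(\sqrt N)$.
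\end{abstract}

\maketitle

\section*{Introduction}
Tensors that arise from data are real, while most geometric methods for decomposing them work over the complex numbers. It is therefore a basic problem to understand how the length of a shortest decomposition depends on the field.

The \textbf{rank} $\rk_\F(T)$ of a tensor $T\in(\F^n)^{\otimes d}$ is the least number of tensors $a_1\otimes\dots\otimes a_d$ with $a_l\in\F^n$ that sum to $T$. For a form $f$ of degree $d$ in $n$ variables, $\rk_\F(f)$ denotes the \textbf{Waring rank}, the least number of $d$-th powers of linear forms over $\F$ whose span contains $f$. These are the ranks with respect to the Segre and the Veronese variety. In both cases the complex rank of a general element, the \textbf{generic rank} $r_{\mathrm{gen}}$, has order $n^{d-1}$ for fixed $d$.

For a real tensor or form $T$, Ballico \cite{Bal} showed that
\begin{equation}\label{eqn:Bal}
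\rk_\C(T)\leq\rk_\R(T)\leq d\cdot\rk_\C(T),
\end{equation}
and Blekherman and Teitler \cite{BT} showed that
\begin{equation}\label{eqn:BT}
\rk_\R(T)\leq 2r_{\mathrm{gen}}.
\end{equation}
Blekherman and Sinn \cite{BS} constructed curves for which the maximal real rank is almost twice the maximal complex rank. For $n\times n\times n$ tensors, in contrast, Buczy\'nski and Micha\l ek \cite{BM} recently proved that both maximal ranks are asymptotic to $r_{\mathrm{gen}}$. This leaves the question of how far apart the two ranks of one and the same tensor can be.

If a real tensor has a unique shortest complex decomposition, then its summands are permuted by conjugation. So they consist of $t$ real terms and $s$ conjugate pairs, and we say that the tensor has \textbf{type} $(t,s)$. Every pair can be replaced by $d$ real terms, which gives
\begin{equation}\label{eqn:upper}
\rk_\R(T)\leq t+ds.
\end{equation}
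Equality is known when the $t+2s$ vectors in each factor are linearly independent. This is the theorem of Alder and Strassen \cite{AS} for the algebra $\R^t\times\C^s$, extended to all $d$ in \cite{BMS}; see also \cite{Li}. It requires $t+2s\leq n$. Ballico and Bernardi \cite{BB} described the forms whose two ranks differ and add up to at most $3d-1$. The usual tool for lower bounds that are sensitive to the field is the substitution method, see \cite{AFT,BCS}. It uses up one coordinate for every term that it removes, so it cannot remove more than $dn$ terms. For $d=3$, we know of no earlier example in the literature with a gap that is superlinear in $n$.

In this paper, we pass from the linear range to the scale of the generic rank. Our main result, Theorem \ref{Thm:main}, shows that \eqref{eqn:upper} is asymptotically an equality: a general tensor or form of type $(t,s)$ satisfies
\begin{equation}\label{eqn:main}
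\rk_\C(T)=t+2s,\qquad \rk_\R(T)=(1-o(1))(t+ds)
\end{equation}
for fixed $d\geq3$ and $t+2s=o(n^{d-1})$. By \eqref{eqn:BT}, the exponent $d-1$ cannot be improved. The proof is a substitution argument in which the supply of coordinates is first enlarged. A count of transcendence degrees shows that every short decomposition of $T$ also decomposes many slices that are not slices of $T$.

It follows that the largest gap $\rk_\R-\rk_\C$ has order exactly $n^{d-1}$, for tensors and for forms, see Corollary \ref{Cor:gap}. In the opposite regime, where the number of variables is fixed and the degree grows, the gap also has the order of the generic rank. This is much easier, see Proposition \ref{Prop:harmonic}.

Our second result concerns arbitrary tensors of order three over any field of characteristic zero. In Theorem \ref{Thm:compression}, we show that restricting a tensor of size and rank at most $M$ to generic subspaces of dimension $O(\sqrt M)$ loses no more rank than restricting it to suitable subspaces of \emph{codimension} $\varepsilon M$. For tensors with slices of bounded rank, the rank is then preserved up to a small error, see Corollary \ref{Cor:sparse}. So every linear lower bound for such tensors, however it was proved, turns into a quadratic lower bound for their generic restrictions. Restrictions that retain large rank were studied for coordinate subspaces by Karam \cite{Kar} and by Bri\"et and Castro-Silva \cite{BC}. The point here is that the dimension drops to the smallest possible order, while the leading constant of the rank survives.

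We do not determine the real rank exactly, and our constants are far from optimal. We also do not decide whether the ratio of real to complex rank can exceed $d/2$, see Remark \ref{Rem:open}.

\section{Two Counting Lemmas}\label{sec:counting}
Lower bounds from transcendence degrees go back to Motzkin and Belaga, see \cite[Chapter 5]{BCS}. Used directly, they count parameters and cannot tell $\R$ from $\C$. We use them only to produce large linear spaces. A subspace of $\F^N$ is \emph{defined over} a subfield if it has a basis with entries in that subfield.

\begin{Lem}\label{Lem:lift}
Let $k\subset k'\subset\F$ be fields with $\trdeg(k'/k)\leq e$. Let $P\subset\F^N$ be a subspace defined over $k'$. If $P$ contains $m$ vectors whose $mN$ entries are algebraically independent over $k$, then $\codim P\leq e/m$.
\end{Lem}

\begin{proof}
Expand the vectors in a basis of $P$ with entries in $k'$. Their entries lie in the field generated over $k'$ by the $m\dim P$ coefficients. So $mN\leq e+m\dim P$.
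\end{proof}

The next lemma says that tensor products with generic vectors are almost linearly independent, even if the other factors depend on these vectors. Vectors in $\C^D$ are in \emph{linearly general position} if any $D$ or fewer of them are linearly independent.

\begin{Lem}\label{Lem:independent}
Let $p_1,\dots,p_r\in\C^D$ and $c_1,\dots,c_r\in\C^m$, where $2r\leq mD$. Assume that
\begin{enumerate}[(a)]
\item the $rm$ entries of the $c_j$ are algebraically independent over $\Q$,
\item the entries of the $p_j$ generate a field of transcendence degree at most $e$,
\item all but at most $b$ indices lie in a union $J_1\cup J_2$, where each of the two families $(p_j)_{j\in J_1}$ and $(p_j)_{j\in J_2}$ is in linearly general position.
\end{enumerate}
Then the space of linear relations among the tensors $p_j\otimes c_j$ has dimension at most $b+(2e+4r)/m$.
\end{Lem}

\begin{proof}
Let $k_j$ be the field generated by the entries of $p_1,\dots,p_r$ and $c_1,\dots,c_j$, and set $\delta_j=m-\trdeg(k_j/k_{j-1})\geq0$. By (a) and (b), we have $\sum_j\delta_j\leq e$. Let $S_j$ be the span of $p_1\otimes c_1,\dots,p_j\otimes c_j$ and set
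\[
C_j=\{c\in\C^m\colon p_j\otimes c\in S_{j-1}\}.
\]
This subspace is defined over $k_{j-1}$. The dimension of the space of relations is the number of indices $j$ with $c_j\in C_j$.

If $c_j\in C_j$ and $\dim C_j\leq m/2$, then $\delta_j\geq m/2$. This happens for at most $2e/m$ indices.

Now suppose that $\dim C_j>m/2$ for $\lceil 2r/m\rceil$ indices $j\in J_1$. Since $\lceil 2r/m\rceil\leq D$, the corresponding $p_j$ are linearly independent. So the sum of the spaces $p_j\otimes C_j$ is direct and has dimension greater than $r$. This is impossible, because it lies in $S_r$. The same applies to $J_2$. Hence at most $b+4r/m$ indices satisfy $\dim C_j>m/2$.
\end{proof}

\section{Real Versus Complex Rank}\label{sec:real}
In this section, we fix $d\geq3$ and integers $t,s\geq0$ with $r=t+2s\geq1$.

\begin{Def}
A real tensor has \emph{type} $(t,s)$ if it can be written as
\[
\sum_{j=1}^t x_j+\sum_{j=1}^s(z_j+\ol{z_j}),
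\]
where each $x_j$ is a tensor product of $d$ real vectors and each $z_j$ is a tensor product of $d$ complex vectors. A real form has type $(t,s)$ if it has such an expression in which the $x_j$ are $d$-th powers of real linear forms, up to sign, and the $z_j$ are $d$-th powers of complex linear forms. A statement holds for a \emph{general} tensor or form of type $(t,s)$ if, for each choice of signs, it holds outside a proper algebraic subset of the real vector space of these vectors or linear forms.
\end{Def}

\begin{Thm}\label{Thm:main}
Let $K\geq2$ be an integer and suppose that $n\geq 2K^d\lceil r^{1/(d-1)}\rceil$. Let $T$ be a general tensor of type $(t,s)$ in $(\R^n)^{\otimes d}$, or a general form of type $(t,s)$ of degree $d$ in $n$ variables. Then $\rk_\C(T)=t+2s$ and
\[
t+ds-\frac{d^4r}{K}\ \leq\ \rk_\R(T)\ \leq\ t+ds.
\]
\end{Thm}

If $r=o(n^{d-1})$, we can let $K$ tend to infinity, which gives \eqref{eqn:main}. The upper bound is well known, see \cite{Bal}. We recall the argument.

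\begin{Lem}\label{Lem:upper}
Every tensor or form of type $(t,s)$ has real rank at most $t+ds$.
\end{Lem}

\begin{proof}
Choose distinct real numbers $\theta_1,\dots,\theta_d$ such that $\prod_k(i-\theta_k)$ is purely imaginary. This is possible because the argument of $i-\theta$ takes every value in $(0,\pi)$. On real polynomials of degree at most $d$, the functional $\varphi\mapsto\operatorname{Re}\varphi(i)$ vanishes on the common kernel of the evaluations at the $\theta_k$. So it is a real linear combination of them. We apply this to $\varphi(\theta)=\bigotimes_l(u_l+\theta v_l)$ or to $\varphi(\theta)=(u+\theta v)^d$, with real vectors chosen such that $\varphi(i)=z_j$. This writes $z_j+\ol{z_j}$ with $d$ real terms.
\end{proof}

We now set up the proof of the lower bound. Let $j\mapsto\bar\jmath$ be an involution of $\{1,\dots,r\}$ with $t$ fixed points. Let $H$ be a set of representatives of its orbits, so that $|H|=t+s=r-s$. Set
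\[
V=\{v\in\C^r\colon v_{\bar\jmath}=\ol{v_j}\text{ for all }j\}.
\]
We identify $V$ with $\R^r$ by taking real and imaginary parts. Its complexification is $\C^r$. If $A_1,\dots,A_d$ are matrices with rows in $V$ and $a_{mj}$ is the $j$-th column of $A_m$, then
\[
[A_1,\dots,A_d]=\sum_{j=1}^r a_{1j}\otimes\dots\otimes a_{dj}
\]
is a real tensor of type $(t,s)$. We put
\[
\alpha=\lceil r^{1/(d-1)}\rceil,\qquad n_l=K^{d+1-l}\alpha\quad(1\leq l\leq d+1),\qquad u=\frac{d^2r}{K}.
\]
Fix matrices $G_1,\dots,G_d$, where $G_l$ has $n_l$ rows in $V$, such that all their real coordinates together are algebraically independent over $\Q$. The same is then true of their complex entries.

We will replace these matrices, one at a time, by matrices with only $\alpha$ rows. Each replacement lowers the real rank by almost $s$.

\begin{Def}\label{Def:stage}
Let $1\leq l\leq d$. A tuple $(A_1,\dots,A_d)$ of matrices with rows in $V$ is at \emph{stage} $l$ if
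\begin{enumerate}[(a)]
\item $A_m$ has $\alpha$ rows for $m<l$, and $A_m=G_m$ for $m\geq l$,
\item there is a subset $H_l\subset H$ with $|H\setminus H_l|\leq(l-1)u$ such that the entries of all the vectors $a_{mj}$ with $1\leq m\leq d$ and $j\in H_l$ are algebraically independent over $\Q$.
\end{enumerate}
\end{Def}

The tuple $(G_1,\dots,G_d)$ is at stage $1$, with $H_1=H$.

\begin{Prop}\label{Prop:step}
Let $(A_1,\dots,A_d)$ be at stage $l$ and let $R=\rk_\R[A_1,\dots,A_d]$.
\begin{enumerate}[(a)]
\item If $l=d$, then $R\geq t+s-du$.
\item If $l<d$, then there is a tuple at stage $l+1$ whose tensor has real rank at most $R-s+2lu$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a real decomposition $[A_1,\dots,A_d]=\sum_{i=1}^R w_{1i}\otimes\dots\otimes w_{di}$. Omitting the $l$-th factor, we set
\[
y_i=\bigotimes_{m\neq l}w_{mi},\qquad \sigma(v)=\sum_{j=1}^r v_j\bigotimes_{m\neq l}a_{mj}\quad(v\in V).
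\]
Then $\sigma$ is a real linear map with values in real tensors. We consider the subspace
\[
P=\{v\in V\colon\sigma(v)\in\langle y_1,\dots,y_R\rangle\}.
\]

We first show that $P$ is large. It contains the $n_l$ rows of $A_l=G_l$, since $\sigma$ maps them to the slices of our tensor. It is defined over the field generated by the real coordinates of the $A_m$ and the $w_{mi}$ with $m\neq l$. Each of these $A_m$ has at most $n_{l+1}$ rows, and $r+R\leq dr$ by Lemma \ref{Lem:upper}. So the field has at most $d^2rn_{l+1}$ generators. Lemma \ref{Lem:lift} gives
\begin{equation}\label{eqn:codim}
\codim P\leq \frac{d^2rn_{l+1}}{n_l}=u.
\end{equation}

Suppose $l=d$. The tensors $\bigotimes_{m<d}a_{mj}$ with $j\in H_d$ are generic points of a Segre variety that spans a space of dimension $\alpha^{d-1}\geq r$. So they are linearly independent, and $\sigma$ has rank at least $|H_d|$. Therefore
\[
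R\geq\dim\sigma(P)\geq|H_d|-u\geq t+s-du,
\]
which proves (a).

Now let $l<d$. Our next goal is to bound the kernel of $\sigma$. Set $c_j=a_{dj}\in\C^{K\alpha}$. Let $p_j$ be the tensor product of the vectors $a_{mj}$ with $m\neq l,d$, each truncated to its first $\alpha$ entries. Every element of $(\ker\sigma)\otimes\C$ is a relation among the $p_j\otimes c_j$. By Definition \ref{Def:stage}(b), the vectors $p_j$ with $j\in H_l$ are in linearly general position in $\C^D$, where $D=\alpha^{d-2}$. Since $p_{\bar\jmath}=\ol{p_j}$, the same holds for the vectors $p_{\bar\jmath}$ with $j\in H_l$. Thus Lemma \ref{Lem:independent} applies with $m=K\alpha$, $e=(d-2)\alpha r$ and $b=2(l-1)u$. It gives
\begin{equation}\label{eqn:kernel}
\dim\ker\sigma\leq 2(l-1)u+\frac{2dr}{K}\leq(2l-1)u.
\end{equation}

We can now substitute. Choose real linear forms $q_1,\dots,q_R$ on $P$ such that
\begin{equation}\label{eqn:q}
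\sigma(v)=\sum_{i=1}^Rq_i(v)\,y_i\qquad\text{for all }v\in P.
\end{equation}
Their common kernel lies in $\ker\sigma$. By \eqref{eqn:codim} and \eqref{eqn:kernel}, they span a space of dimension at least $r-2lu$. Let $L\subset(P\otimes\C)^\ast$ be the span of the coordinate functions $v\mapsto v_j$ with $j\in H_l$. Then $|H_l|-u\leq\dim L\leq r-s$. Let $I\subset\{1,\dots,R\}$ be maximal such that the $q_i$ with $i\in I$ are linearly independent over $\C$ modulo $L$. Then
\[
|I|\geq(r-2lu)-(r-s)=s-2lu.
\]
Let $P'\subset P$ be the common kernel of the $q_i$ with $i\in I$. Because the $q_i$ are real, their common kernel in $P\otimes\C$ is $P'\otimes\C$. By the choice of $I$, restriction to $P'\otimes\C$ is injective on $L$. So there is a subset $H_{l+1}\subset H_l$ with $|H_l\setminus H_{l+1}|\leq u$ such that the coordinate projection $P'\otimes\C\to\C^{H_{l+1}}$ is surjective.

We choose a matrix $A_l'$ with $\alpha$ rows in $P'$ such that its entries in the columns $j\in H_{l+1}$ are algebraically independent over the field generated by the entries of $A_1,\dots,A_d$. This is possible, since we only have to avoid countably many proper algebraic subsets of the real vector space $(P')^\alpha$. Replacing $A_l$ by $A_l'$ gives a tuple at stage $l+1$. The slices of its tensor along the $l$-th factor are the $\sigma(v)$, where $v$ is a row of $A_l'$. By \eqref{eqn:q}, they lie in the real span of the $y_i$ with $i\notin I$. So this tensor has real rank at most $R-|I|$.
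\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Applying Proposition \ref{Prop:step} for $l=1,\dots,d$, we get
\begin{equation}\label{eqn:lower}
\rk_\R[G_1,\dots,G_d]\geq\sum_{l=1}^{d-1}(s-2lu)+t+s-du=t+ds-\frac{d^4r}{K}.
\end{equation}

Suppose first that the real parameters of $T$ are algebraically independent over $\Q$. If $T$ is a form, we view it as a symmetric tensor, whose tensor rank is at most its Waring rank. Since $n_1+\dots+n_d\leq2K^d\alpha\leq n$, we can choose $d$ disjoint sets of coordinates of sizes $n_1,\dots,n_d$. We project the $l$-th factor onto the $l$-th set and absorb the signs into the first factor. The result is a tensor $[G_1,\dots,G_d]$ as above. So $T$ satisfies the lower bound by \eqref{eqn:lower}.

The set of parameters for which the lower bound fails is semialgebraic. We have just seen that it misses a dense set. Hence it has empty interior and lies in a proper algebraic subset. The upper bound is Lemma \ref{Lem:upper}.

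Finally, $r\leq\alpha^{d-1}\leq n^{d-1}/d!\leq r_{\mathrm{gen}}$, where the last inequality is the parameter count. The secant varieties of an irreducible nondegenerate variety increase strictly until they fill the ambient space. So a general complex sum of $r$ terms has complex rank $r$. Our real parameter space is Zariski dense in the parameter space of these sums, which gives $\rk_\C(T)=r$.
\end{proof}

\begin{Cor}\label{Cor:gap}
Fix $d\geq3$. As $n\to\infty$, the maximum of $\rk_\R(T)-\rk_\C(T)$ over $(\R^n)^{\otimes d}$ is $\Theta(n^{d-1})$. The same holds for real forms of degree $d$ in $n$ variables.
\end{Cor}

\begin{proof}
The upper bound follows from \eqref{eqn:BT}. For the lower bound, take $K=4d^4$, $t=0$ and $s=\lfloor\frac12\lfloor n/(2K^d)\rfloor^{d-1}\rfloor$. By Theorem \ref{Thm:main}, the gap is at least $(d-\frac52)s$.
\end{proof}

We turn to forms of large degree in a fixed number of variables. Here the real structure enters through the fact that the quadric $q=\partial_1^2+\dots+\partial_n^2$ has no real points. Let $S=\C[\partial_1,\dots,\partial_n]$ and $h_j=\dim(S/(q))_j$. A form $f$ is \emph{harmonic} if $q(f)=0$. The following is a real variant of an argument of Ranestad and Schreyer \cite{RS}.

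\begin{Prop}\label{Prop:harmonic}
A general real harmonic form $f$ of degree $d$ in $n\geq2$ variables satisfies
\[
\rk_\C(f)\leq h_d\qquad\text{and}\qquad\rk_\R(f)\geq\frac12\sum_{j=0}^dh_{\min(j,d-j)}.
\]
In particular, for fixed $n$ and $d\to\infty$, the gap is at least $(2^{2-n}-o(1))\binom{n+d-1}{d}$.
\end{Prop}

\begin{proof}
The ideal $(q)$ is radical. So the complex harmonic forms of degree $d$, which form a space of dimension $h_d$, are spanned by the $d$-th powers of the linear forms on the quadric. This gives the first bound.

For $j\leq d/2$, choose $h_j$ points on the quadric that impose independent conditions in degree $j$, and hence in degree $d-j$. The $j$-th catalecticant of the sum of their $d$-th powers has rank $h_j$. By semicontinuity, the apolar ideal $f^\perp\subset S$ of a general real harmonic form therefore satisfies $\dim S/f^\perp\geq\sum_jh_{\min(j,d-j)}$.

Let $W$ be the set of points of a real Waring decomposition of $f$. By the Apolarity Lemma \cite[Chapter 1]{IK}, its ideal $I_W$ lies in $f^\perp$. Since $q$ does not vanish at any point of $W$, it is a nonzerodivisor on $S/I_W$. Thus
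\[
2|W|=\dim S/(I_W+(q))\geq\dim S/f^\perp.
\]
The last claim follows from $h_j\sim 2j^{n-2}/(n-2)!$.
\end{proof}

\begin{Exm}
For $n=2$, the lower bound is $d$. This agrees with \cite{BS}, since real harmonic binary forms are hyperbolic. For $n=3$, a general harmonic form has complex rank at most $2d+1$ and real rank at least $(d+1)^2/4$.
\end{Exm}

\begin{Rem}\label{Rem:open}
We expect that the error term in Theorem \ref{Thm:main} can be removed once $K$ is large in terms of $d$, but we have not proved this. Also, the ratio of real to complex rank in Theorem \ref{Thm:main} is at most $d/2$, while \eqref{eqn:Bal} allows $d$. By Lemma \ref{Lem:upper}, a larger ratio requires a real tensor none of whose shortest complex decompositions is stable under conjugation.
\end{Rem}

\section{Generic Restrictions of Tensors of Order Three}\label{sec:compression}
For $d=3$, a general tensor of type $(t,s)$ is a generic restriction of the multiplication tensor of $\R^t\times\C^s$. Our goal is to show that the survival of the rank does not depend on this algebra structure.

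In this section, $\F$ is a field of characteristic zero and we view tensors as trilinear forms. Let $T$ be a trilinear form on $\F^N\times\F^N\times\F^N$ with coefficients in a subfield $k\subset\F$. A \textbf{generic restriction} of $T$ of size $n$ is a tensor
\[
T_g=\bigl(T(g_{1a},g_{2b},g_{3c})\bigr)_{1\leq a,b,c\leq n},
\]
where the $3nN$ entries of the vectors $g_{la}\in\F^N$ are algebraically independent over $k$. For $\F=\R$ or $\C$ and finitely generated $k$, almost every choice of vectors has this property. Clearly $\rk_\F(T_g)\leq\min\{\rk_\F(T),n^2\}$.

\begin{Thm}\label{Thm:compression}
Suppose $N\leq M$ and $\rk_\F(T)\leq M$. Let $K\geq3$ be an integer and let $T_g$ be a generic restriction of size $n\geq K^K\lceil\sqrt M\rceil$. Then there are subspaces $U_1,U_2,U_3\subset\F^N$ with $\sum_l\codim U_l\leq342M/K$ such that
\[
\rk_\F(T|_{U_1\times U_2\times U_3})\leq\rk_\F(T_g).
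\]
\end{Thm}

\begin{Rem}
Passing to subspaces is necessary. The form $x_1(y_1z_1+\dots+y_Nz_N)$ has rank $N$, but its restrictions of size $n$ have rank at most $n$.
\end{Rem}

For the proof, we need two other notions of rank. The \emph{slice rank} $\srk(E)$ of a trilinear form $E$ is the least sum of the codimensions of three subspaces on whose product $E$ vanishes. Derksen's \emph{$G$-stable rank} $\grk(E)$ is a real number with the following properties over fields of characteristic zero, see \cite{Der}. It does not change under field extensions, and
\begin{equation}\label{eqn:Derksen}
\tfrac23\srk(E)\leq\grk(E)\leq\srk(E),\qquad \grk(E\boxtimes E')\geq\grk(E)\grk(E'),
\end{equation}
where $\boxtimes$ is the Kronecker product.

The next lemma compares geometric rank with slice rank. It is known from the work of Cohen and Moshkovitz \cite{CM} and of Adiprasito, Kazhdan and Ziegler \cite{AKZ}. We include the short proof.

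\begin{Lem}\label{Lem:geometric}
Let $B$ be a trilinear form on $W_1\times W_2\times W_3$ over an algebraically closed field. If $B(x,y,\cdot)=0$ on an irreducible subvariety $Z\subset W_1\times W_2$ of codimension $\gamma$, then $\srk(B)\leq2\gamma$.
\end{Lem}

\begin{proof}
Let $Z_1\subset W_1$ be the closure of the projection of $Z$, let $\gamma_1$ be its codimension, and let $x\in Z_1$ be general. The fiber of $Z$ over $x$ has codimension $\gamma-\gamma_1$, so the bilinear form $B(x,\cdot,\cdot)$ has rank at most $\gamma-\gamma_1$. This rank is constant on $Z_1$ near $x$. Hence, for every $v\in T_xZ_1$, the form $B(v,\cdot,\cdot)$ vanishes on the product of the left and right kernels of $B(x,\cdot,\cdot)$. This gives $\srk(B)\leq\gamma_1+2(\gamma-\gamma_1)$.
\end{proof}

We use it to show that a form with many vanishing restrictions has small slice rank.

\begin{Prop}\label{Prop:isotropic}
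Let $E$ be a trilinear form on $P_1\times P_2\times P_3$ over a field $k_0$ of characteristic zero. Let $\Phi$ be the map that sends $x=(x_{la})\in P_1^m\times P_2^m\times P_3^m$ to the $m\times m\times m$ tensor $(E(x_{1a},x_{2b},x_{3c}))_{a,b,c}$. If the variety $\Phi^{-1}(0)$ has codimension $\gamma\leq m^3/2$, then the slice rank of $E$ over $k_0$ is at most $36\gamma/m$.
\end{Prop}

\begin{proof}
By \eqref{eqn:Derksen}, it suffices to show $\grk(E)\leq24\gamma/m$. So we may assume that $k_0$ is algebraically closed.

Take a component of $\Phi^{-1}(0)$ of codimension $\gamma$, and a dense open subset $Y$ of it on which the differential of $\Phi$ has constant rank $\rho$. The differential vanishes on the tangent spaces of $Y$, so $\rho\leq\gamma$. The variety
\[
\mathcal I=\{(x,\xi)\in Y\times(k_0^{m\times m\times m})^\ast\colon \xi\circ\mathrm d_x\Phi=0\}
\]
is a vector bundle of rank $m^3-\rho\geq m^3/2$ over $Y$. The tensors of size $m$ and slice rank at most $j$ form a variety of dimension at most $j(m^2+m)\leq2jm^2$. Hence there is a point $(x,\xi)\in\mathcal I$ with $\srk(\xi)\geq m/4$, and so $\grk(\xi)\geq m/6$.

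By the theorem on the dimension of fibers, the fiber of $\mathcal I$ over this $\xi$ has dimension at least $\dim\mathcal I-m^3=\dim Y-\rho$. It consists of critical points of the trilinear form $\xi\circ\Phi=E\boxtimes\xi$. So the critical locus of this form has codimension at most $2\gamma$. Projecting a largest component to the first two factors and applying Lemma \ref{Lem:geometric}, we get $\srk(E\boxtimes\xi)\leq4\gamma$. Now \eqref{eqn:Derksen} gives
\[
\frac m6\,\grk(E)\leq\grk(E\boxtimes\xi)\leq4\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:compression}]
Let $R(j)$ be the rank over $\F$ of the subtensor of $T_g$ with all indices at most $j$. This is a nondecreasing function with values in $[0,M]$. Among the sizes $K^i\lceil\sqrt M\rceil$ with $0\leq i\leq K$, there are therefore two consecutive ones, $\alpha$ and $m=K\alpha$, such that
\begin{equation}\label{eqn:plateau}
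R(m)-R(\alpha)\leq M/K.
\end{equation}
Set $R=R(m)$ and define a trilinear form on $\F^N\oplus\F^R$ by
\[
E\bigl((v_1,w_1),(v_2,w_2),(v_3,w_3)\bigr)=T(v_1,v_2,v_3)-\sum_{i=1}^R(w_1)_i(w_2)_i(w_3)_i.
\]
A shortest decomposition of the subtensor of size $m$ gives vectors $x_{la}=(g_{la},w_{la})$ with
\begin{equation}\label{eqn:vanish}
E(x_{1a},x_{2b},x_{3c})=0\qquad\text{for all }a,b,c\leq m.
\end{equation}
Let $k_0$ be the field generated over $k$ by the entries of the $x_{la}$ with $a\leq\alpha$. Then $\trdeg(k_0/k)\leq3\alpha(N+R)\leq6\alpha M$. Set
\[
P_1=\{x\in\F^N\oplus\F^R\colon E(x,x_{2b},x_{3c})=0\text{ for all }b,c\leq\alpha\}
\]
and define $P_2$ and $P_3$ in the same way. The space $P_l$ is defined over $k_0$ and contains $x_{l1},\dots,x_{lm}$.

Let $\pi$ be the projection to $\F^N$. We claim that $\pi|_{P_l}$ is almost an isomorphism. Its image contains $g_{l1},\dots,g_{lm}$, so Lemma \ref{Lem:lift} gives
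\begin{equation}\label{eqn:image}
\codim\pi(P_l)\leq6M/K.
\end{equation}
Our decomposition restricts to the subtensor of size $\alpha$, and omitting the $l$-th factor gives $R$ matrices of rank at most one whose span contains the slices of that subtensor. The kernel of $\pi|_{P_l}$ is the space of relations among these matrices. If it has dimension $\kappa$, then $R(\alpha)\leq R-\kappa$. By \eqref{eqn:plateau}, we conclude that $\dim P_l\leq N+M/K$.

Now consider the point $x=(x_{la})$ of $P_1^m\times P_2^m\times P_3^m$. Its coordinates have transcendence degree at least $3mN-6\alpha M$ over $k_0$. By \eqref{eqn:vanish}, it lies on the variety $\Phi^{-1}(0)$ associated with the restriction of $E$ to $P_1\times P_2\times P_3$. This variety is defined over $k_0$, so its codimension satisfies
\[
\gamma\leq3m\Bigl(N+\frac MK\Bigr)-(3mN-6\alpha M)=\frac{9mM}{K}.
\]
Since $m^2\geq K^2M$ and $K\geq3$, we have $\gamma\leq m^3/2$. By Proposition \ref{Prop:isotropic}, the form $E$ vanishes on a product of subspaces $P_l'\subset P_l$ whose codimensions add up to at most $324M/K$.

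Set $U_l=\pi(P_l')$. By \eqref{eqn:image}, the codimensions of the $U_l$ add up to at most $342M/K$. Choose $\F$-linear sections $v\mapsto(v,\lambda_l(v))$ of the maps $P_l'\to U_l$. The vanishing of $E$ says that
\[
T(v_1,v_2,v_3)=\sum_{i=1}^R\lambda_1(v_1)_i\,\lambda_2(v_2)_i\,\lambda_3(v_3)_i
\]
on $U_1\times U_2\times U_3$. This is a decomposition of length $R\leq\rk_\F(T_g)$.
\end{proof}

\begin{Cor}\label{Cor:sparse}
For every integer $b\geq1$ and every $\varepsilon>0$ there is a constant $C$ with the following property. If all $3N$ coordinate slices of $T$ have matrix rank at most $b$, then every generic restriction of size $n\geq C\sqrt N$ satisfies
\[
\rk_\F(T)-\varepsilon N\leq\rk_\F(T_g)\leq\rk_\F(T).
\]
\end{Cor}

\begin{proof}
Apply Theorem \ref{Thm:compression} with $M=bN$ and $K\geq342b^2/\varepsilon$. Each $U_l$ has a complement spanned by coordinate vectors. Adjoining one coordinate vector to one of the three subspaces adds a slice of rank at most $b$, so it raises the rank of the restriction by at most $b$. Hence $\rk_\F(T)\leq\rk_\F(T_g)+342b^2N/K$.
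\end{proof}

When $\rk_\F(T)\geq2\varepsilon N$, the order $\sqrt N$ is the smallest possible, because $\rk_\F(T_g)\leq n^2$.

\begin{Exm}
\begin{enumerate}[(a)]
\item Let $A$ be a fixed associative unital $\F$-algebra of dimension $b$ with $\tau$ maximal two-sided ideals. By the theorem of Alder and Strassen \cite{AS}, multiplication in the product $A^s$ has rank at least $(2b-\tau)s$. Its slices have rank at most $b$. So its generic restrictions of size $C\sqrt s$ have rank at least $(2b-\tau-\varepsilon)s$, where $C$ depends only on $b$ and $\varepsilon$. For $\F=\R$ and $A=\C$, this is a second proof of the quadratic gap for tensors of order three.
\item Let $L$ be a number field of degree $b$ and let $\F$ be the purely transcendental extension of $\Q$ generated by the entries of the $g_{la}$. Then $A=L\otimes_\Q\F$ is a field. The tensors in (a) have rank at least $(2b-1-\varepsilon)s$ over $\F$ and at most $bs$ over its algebraic closure. So among tensors of size $n$ and rank of order $n^2$, a field extension can lower the rank by a factor arbitrarily close to $2$.
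\end{enumerate}
\end{Exm}

\end{document}
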